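\documentclass[final]{siamltex}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\radon}{\mathcal R}
\newcommand{\rmd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Injectivity Sets for Circular Means\\ of Functions without Compact Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agranovsky and Quinto proved that a set of centers for which circular means do not
determine a compactly supported function lies in a Coxeter system of lines together with
finitely many points. Whether such a description holds without compact support has been
an open problem, even for Schwartz functions. We show that it holds, with a discrete
exceptional set, for all finite measures and for all functions in $L^p(\R^2)$ with
$1\le p<2$. We also show that it fails for every $p>2$, where a parabola is a set of
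non-injectivity. For $p=2$ we prove it for algebraic curves of centers.
\end{abstract}

\section{Introduction}

Let $f$ be a real valued function on $\R^2$ and let $S\subset\R^2$. We ask whether $f$ is
determined by the circular means
\[
 (\M f)(x,r):=\frac1{2\pi}\int_{S^1}f(x+r\omega)\rmd\omega
 \qquad\text{for } x\in S,\ r>0 .
\]
This is the uniqueness question of photoacoustic tomography with line detectors, where
$S$ is the set of detector locations. It also asks which points of an infinite membrane
can remain at rest. Its dual form is the problem of Lin and Pinkus \cite{LP} on
approximation by radial functions with centers in $S$.

For compactly supported $f$ the answer was found in 1996 \cite{AQ}. The proof uses compact
support twice, first to show that the exceptional sets are algebraic and then to apply a
support theorem. The extension to decaying functions is among the open problems discussed
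in \cite{AK,Ku,KK}. We solve it in $L^p$ for every $p\ne2$.

\subsection{Main results}

For a finite measure $f$, or for $f\in L^p(\R^2)$, put
\[
 S[f]:=\{x\in\R^2:(f*\varphi)(x)=0\text{ for all radial }\varphi\in C_c^\infty(\R^2)\}.
\]
If $f$ is continuous, this is the set of all $x$ with $(\M f)(x,\cdot)=0$. A
\emph{Coxeter system} is a union of $N\ge1$ lines through one point with consecutive
angles $\pi/N$. Every Coxeter system lies in $S[f]$ for some nonzero $f\in C_c^\infty$,
namely for any $f$ that is odd across its lines. By a discrete set we mean a set without
finite accumulation points.

\subsubsection*{Exponents below two}

\begin{theorem}[Structure of non-injectivity sets]\label{thm:main}
Let $f\neq0$ be a finite real measure on $\R^2$, or a real function in $L^p(\R^2)$ with
$1\le p<2$. Then $S[f]=\Sigma\cup D$, where $D$ is discrete and $\Sigma$ is empty or a
Coxeter system.
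\end{theorem}

\begin{proof}
See Section~\ref{sec:main}.
\end{proof}

In particular, such an $f$ is determined by its circular means centered on any arc that
does not lie in a Coxeter system. The arc may be arbitrarily short and need not be smooth.
By the Hahn--Banach theorem, the radial test functions centered on such an arc span a
dense subspace of $C_0(\R^2)$ and of $L^q(\R^2)$ for $2<q<\infty$.

\subsubsection*{Algebraic curves}

A \emph{Herglotz wave} of frequency $\lambda>0$ is an entire function
\begin{equation}\label{eq:herglotz}
 u(x)=\int_{S^1}e^{i\lambda x\cdot\omega}g(\omega)\rmd\omega ,
 \qquad x\in\C^2,\quad g\in L^2(S^1).
\end{equation}
For $X\subset\C^2$, let $\Lambda(X)$ be the set of all $\lambda>0$ for which some nonzero
Herglotz wave of frequency $\lambda$ vanishes on $X$.

\begin{theorem}[Rigidity of algebraic curves]\label{thm:alg}
Let $P$ be a real polynomial of degree $d\ge2$ that is irreducible over $\C$, and let
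$X\subset\C^2$ be its zero set. Then $\Lambda(X)$ is at most countable. In particular, if
$0\neq f\in L^2(\R^2)$, then $S[f]$ contains no arc of $X$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:alg}.
\end{proof}

\subsubsection*{Exponents above two}

\begin{theorem}[The exponent two is sharp]\label{thm:parabola}
There is a real analytic function $f\ne0$, belonging to $L^p(\R^2)$ for all
$2<p\le\infty$, such that $S[f]$ contains the parabola $2x_1=x_2^2-1$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:parabola}.
\end{proof}

\subsection{Relations to previous work}

The closest result is the theorem of Agranovsky and Quinto \cite{AQ} for compact support,
in which $D$ is finite. Ambartsoumian and Kuchment \cite{AK} recovered some of its
geometric ingredients from the finite speed of propagation. For work in higher dimensions,
again with compact support, see \cite{Ag}. Without compact support, Agranovsky, Berenstein
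and Kuchment \cite{ABK} proved that the boundary of a bounded planar domain is a set of
injectivity in $L^p$ for $p\le4$, and that a circle is not one for $p>4$. That result
concerns closed curves only. Theorem~\ref{thm:parabola} shows that the threshold $4$ does
not extend to general curves. We know of no earlier publication that describes $S[f]$ for
all Schwartz functions, or that contains Theorem~\ref{thm:alg} or~\ref{thm:parabola}.

Our starting point is the device behind Haltmeier's back-projection formulas \cite{Hal}.
The difference of the squared distances from two points is an affine function. The pairing
of two spherical waves therefore reduces to a Radon transform in the direction joining
their centers, and for a ball this transform is explicit. In \cite{Hal} this evaluates an
error kernel. Here it bounds the overlap of two wave fronts (Lemma~\ref{lem:overlap}), and
that bound replaces compact support in the proof that $S[f]$ is algebraic up to a
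discrete set.

Several other ideas are borrowed. The passage from overlaps to a maximal inequality is
C\'ordoba's argument \cite{Cor}. Following isotropic lines between points of a complex
curve is a known method for harmonic functions \cite{FNS,HS}. Lemma~\ref{lem:channel} is a
variant of the arguments of Rellich and of Agmon and Nirenberg \cite{Rel,AN}. Dividing a
wave by $P$ to obtain a function with spectrum in a disc is Burskii's equation--domain
duality, see \cite{BZ}. The example for $p>2$ rests on separation of variables in
parabolic coordinates and on Mehler's kernel.

\subsection{Outline}

Section~\ref{sec:wave} contains a maximal inequality for waves along light rays. In
Section~\ref{sec:algebraic} we deduce that curves of non-injectivity are algebraic.
Section~\ref{sec:alg} proves Theorem~\ref{thm:alg} by examining the branches of $X$ at
infinity. Theorems~\ref{thm:main} and~\ref{thm:parabola} are proved in
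Section~\ref{sec:final}, and Section~\ref{sec:discussion} says what remains open.

\section{Auxiliary results for the wave equation}\label{sec:wave}

\subsection{Decomposition into Herglotz waves}

The wave \eqref{eq:herglotz} solves $\Delta u+\lambda^2u=0$ and satisfies
$|u(x)|\le C\|g\|_2\,e^{\lambda|\Im x|}$. Put
$u^*(x):=\sup\{|u(x+\zeta)|:\zeta\in\C^2,\ |\zeta|\le1\}$ for $x\in\R^2$. We use the
Stein--Tomas and Agmon--H\"ormander inequalities
\begin{equation}\label{eq:st}
 \|u^*\|_{L^6(\R^2)}\le C_\lambda\|g\|_2,\qquad
 \sup_{R\ge1}\frac1R\int_{|x|<R}|u|^2\rmd x\le C_\lambda\|g\|_2^2 ;
\end{equation}
see \cite[Ch.~IX]{St} and \cite[Sec.~7.1]{Ho}. The first is usually stated for $u$. It
extends to $u^*$ because $u(\cdot+\zeta)=u*\chi_\zeta$, where the functions $\chi_\zeta$
have a common integrable majorant.

Let $f$ be real, and either a finite measure or in $L^p$ with $1\le p\le2$. Then
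$\hat f\in L^2_{\rm loc}$. Hence, for almost every $\lambda$, the density
$\omega\mapsto\hat f(\lambda\omega)$ defines a Herglotz wave $h_\lambda$ of frequency
$\lambda$. For real $\psi\in C_c^\infty(0,\infty)$ define the entire function
\begin{equation}\label{eq:upsi}
 u_\psi(x,t):=\int_{\R^2}e^{i(x\cdot\xi-t|\xi|)}\psi(|\xi|)\hat f(\xi)\rmd\xi
 =\int_0^\infty e^{-it\lambda}\psi(\lambda)h_\lambda(x)\,\lambda\rmd\lambda
\end{equation}
and the analytic set $Z_\psi:=\{x\in\C^2:u_\psi(x,\cdot)\equiv0\}$. Since
$\overline{u_\psi(\bar x,\bar t)}=u_\psi(x,-t)$, this set is invariant under conjugation.

\begin{lemma}\label{lem:basic}
We have $S[f]=\R^2\cap\bigcap_\psi Z_\psi$. If $Y\subset Z_\psi$ and
$u_\psi\not\equiv0$, then $\Lambda(Y)$ is uncountable.
\end{lemma}

\begin{proof}
For real $t$, the function $u_\psi(\cdot,t)$ is the convolution of $f$ with a radial
Schwartz function. Hence $S[f]\subset Z_\psi$. Conversely, the Fourier transform of a real
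radial test function is a limit in $L^1\cap L^2$ of functions $\psi(|\xi|)$. This gives
the first claim. Now apply \eqref{eq:upsi} at a countable dense subset of $Y$. It shows
that $\psi(\lambda)h_\lambda$ vanishes on $Y$ for almost every $\lambda$, and
$\psi(\lambda)h_\lambda\ne0$ on a set of positive measure.
\end{proof}

\subsection{The overlap of two wave fronts}

For $a\in\R^2$ and $m>0$ let
\[
 A_m(a):=\{y\in\R^2:\bigl||y-a|-|a|\bigr|\le m\}.
\]
This is a neighborhood of the circle with center $a$ that passes through the origin.

\begin{lemma}\label{lem:overlap}
Let $a\in\R\omega$ and $b\in\R\omega'$, where $\omega,\omega'\in S^1$ and
$\gamma:=|\det(\omega,\omega')|>0$. Then $|A_m(a)\cap A_m(b)|\le Cm^2/\gamma$.
\end{lemma}

\begin{proof}
By scaling we may take $m=1$. We may also assume $2<r:=|a|\le|b|$, because
$|A_1(a)|\le9\pi$ when $|a|\le2$. For $y$ in the intersection, the numbers
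$|y-a|^2-|a|^2$ and $|y-b|^2-|b|^2$ have modulus at most $3|b|$. Their difference is
$2y\cdot(b-a)$. Put
\[
 e:=\frac{b-a}{|b-a|},\qquad \beta:=|\det(\omega,e)|=\frac{\gamma|b|}{|b-a|} .
\]
Then the intersection lies in the strip $|y\cdot e|\le w:=3\beta/\gamma$, and so
\[
 |A_1(a)\cap A_1(b)|\le\int_{-w}^w(\radon\chi_{A_1(a)})(e,s)\rmd s ,
\]
where $(\radon\chi)(e,s)$ is the integral of $\chi$ over the line $y\cdot e=s$. The Radon
transform of a disc is explicit. With $s':=s-a\cdot e$ and $s_\pm:=a\cdot e\pm r$ we get
\[
 (\radon\chi_{A_1(a)})(e,s)
 =2\bigl((r+1)^2-s'^2\bigr)_+^{1/2}-2\bigl((r-1)^2-s'^2\bigr)_+^{1/2}
 \le C\sum_\pm\frac{r^{1/2}}{|s-s_\pm|^{1/2}} .
\]
Now $|s_\pm|\ge r(1-|\omega\cdot e|)\ge r\beta^2/2$, and
$\int_{-w}^w|s-s_\pm|^{-1/2}\rmd s\le Cw|s_\pm|^{-1/2}$. The area is therefore at most
$Cw/\beta=3C/\gamma$.
\end{proof}

\subsection{Waves along light rays}

\begin{proposition}\label{prop:ray}
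Let $f$ be a finite measure or belong to $L^p$ with $1\le p<2$. Then, for almost every
$\omega\in S^1$,
\begin{equation}\label{eq:limit}
 \lim_{t\to\pm\infty}|t|^{1/2}u_\psi(t\omega,t)=\sqrt{2\pi}\,e^{\mp i\pi/4}F(\omega),
 \qquad F(\omega):=\int_0^\infty\lambda^{1/2}\psi(\lambda)\hat f(\lambda\omega)\rmd\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Convolve $f$ with a Schwartz function whose Fourier transform is $1$ on the support of
$\psi(|\xi|)$. This changes neither $u_\psi$ nor $F$, so we may assume $1<p<2$. For
Schwartz functions $f$, \eqref{eq:limit} follows from stationary phase in the angular
variable. The stationary point $-\omega$ carries the factor $e^{-2i\lambda t}$ and
disappears on integration in $\lambda$. The map $f\mapsto F$ is bounded from $L^p$ to
$L^2(S^1)$ by the Hausdorff--Young inequality. By density it is enough to prove
\begin{equation}\label{eq:max}
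 \int_{S^1}\sup_{t\in\R}|t|^{1/2}|u_\psi(t\omega,t)|\rmd\omega\le C\|f\|_p .
\end{equation}
The convolution kernel of $f\mapsto u_\psi(\cdot,t)$ is bounded by
$C_N|t|^{-1/2}(1+||x|-|t||)^{-N}$ for every $N$. Hence
\[
 |t|^{1/2}|u_\psi(t\omega,t)|\le C\sum_{m=1,2,4,\dots}m^{-2}\int_{A_m(t\omega)}|f|\rmd y .
\]
Let $t(\omega)$ be any measurable function and let $q:=p/(p-1)>2$. Put
$E_y:=\{\omega:y\in A_m(t(\omega)\omega)\}$. For each $\omega$, at least half of $E_y$
satisfies $|\det(\omega,\omega')|\ge c|E_y|$. Therefore
\[
 |E_y|^q\le C\iint_{E_y\times E_y}|\det(\omega,\omega')|^{q-2}\rmd\omega\rmd\omega' .
\]
Integrating in $y$ and using Lemma~\ref{lem:overlap}, we obtain
\[
 \int_{\R^2}|E_y|^q\rmd y\le Cm^2\iint_{S^1\times S^1}|\det(\omega,\omega')|^{q-3}
 \rmd\omega\rmd\omega'\le Cm^2 ,
\]
because $q>2$. H\"older's inequality now gives
\[
 \int_{S^1}\int_{A_m(t(\omega)\omega)}|f|\rmd y\rmd\omega
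 =\int_{\R^2}|f(y)|\,|E_y|\rmd y\le Cm^{2/q}\|f\|_p ,
\]
uniformly in the choice of $t(\omega)$. Summation over $m$ proves \eqref{eq:max}.
\end{proof}

\section{Curves of non-injectivity are algebraic}\label{sec:algebraic}

\begin{theorem}\label{thm:algebraicity}
Let $f$ be as in Theorem~\ref{thm:main}. Then there is a $\psi$ such that $Z_\psi$ is the
union of a discrete set and of finitely many algebraic curves.
\end{theorem}

\begin{proof}
Since $\hat f\ne0$, we can choose $\psi$ so that the function $F$ in \eqref{eq:limit} is
nonzero on a set of positive measure. In particular $u_\psi\not\equiv0$. Fix an $\omega$
for which \eqref{eq:limit} holds and $F(\omega)\ne0$. Since $|\xi|-\xi\cdot\omega\ge0$,
the entire function $U(t):=u_\psi(t\omega,t)$ is bounded for $\Im t\le0$. The function
$(t-i)^{1/2}U(t)$ is bounded on the real axis, and hence in the lower half-plane by the
Phragm\'en--Lindel\"of principle. It has nonzero limits as $t\to\pm\infty$. By Lindel\"of's
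theorem \cite[Sec.~5.6]{Ti} these limits agree, and the convergence is uniform in the
closed lower half-plane. So $U$ has only finitely many zeros there. Because $Z_\psi$ is
invariant under conjugation, the complex line $\C\omega$ meets $Z_\psi$ in finitely many
points.

Let $X$ be the union of the one-dimensional components of $Z_\psi$. The rest of $Z_\psi$
is discrete. For a suitable $t$, the set $X$ is a union of components of the zero set of
the function $u_\psi(\cdot,t)\not\equiv0$, which has exponential type. Thus $X$ is a
divisor of order at most one. By Lelong's theorem on canonical products
\cite[Ch.~3]{LG}, such a divisor is the zero set of an entire function $\Psi$ of order at
most one.

We have found uncountably many $\omega$ for which $t\mapsto\Psi(t\omega)$ has finitely many
zeros. For some $n$, infinitely many of them give at most $n$ zeros, counted with
multiplicity. For these $\omega$, Hadamard's theorem shows that
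$\Psi(t\omega)\Psi(-t\omega)$ is a polynomial in $t$ of degree at most $2n$. A homogeneous
polynomial in two variables that vanishes in infinitely many directions is zero. Hence all
homogeneous terms of degree greater than $2n$ in the Taylor series of $\Psi(x)\Psi(-x)$
vanish. This function is therefore a nonzero polynomial, and $X$ is a union of components
of its zero set.
\end{proof}

\section{Rigidity of algebraic curves}\label{sec:alg}

Throughout this section $P$ and $X$ are as in Theorem~\ref{thm:alg}, and $P_j$ is the
homogeneous part of $P$ of degree $j$. The set $\Lambda(X)$ is unchanged by rigid motions
of $\R^2$. Since $P$ is real, we may take the Herglotz waves that vanish on $X$ to be real
on $\R^2$. We also use the coordinates $z=x_1+ix_2$ and $w=x_1-ix_2$ on $\C^2$. In these,
$\Delta=4\partial_z\partial_w$, and $X$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$.

If a branch of $X$ at infinity has a real direction, we rotate this direction into the
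$x_1$-axis. By Puiseux's theorem the branch is then given by
\begin{equation}\label{eq:puiseux}
 x_2=y(x_1),\qquad y(s)=\sum_{-\infty<m<k}a_ms^{m/k} ,
\end{equation}
and the series converges for large $|s|$. The smallest possible $k$ is the \emph{index} of
the branch. We call the $k$ determinations of $y$ \emph{horizontal sheets} of $X$. If $y$
is a horizontal sheet, then so is the series $\bar y$ with conjugate coefficients.

\subsection{A criterion for discreteness}

\begin{lemma}\label{lem:gain}
Suppose that there are $R'<R$ such that for every $z$ with $|z|=R$ there is a point
$(z,w)\in X$ with $|w|\le R'$. Then $\Lambda(X)$ is at most countable.
\end{lemma}

\begin{proof}
Choose such a $w=w(z)$ measurably. By symmetry there is also a measurable choice of points
$(z(w),w)\in X$ for $|w|=R$, with $|z(w)|\le R'$. Put $\kappa=\lambda^2/4$ and
$I\phi(z):=\int_0^z\phi$. An entire solution of $\partial_z\partial_wu=-\kappa u$ has the
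form
\begin{equation}\label{eq:goursat}
 u(z,w)=\phi_1(z)+\phi_2(w)+\sum_{n\ge1}\frac{(-\kappa)^n}{n!}
 \bigl(w^nI^n\phi_1(z)+z^nI^n\phi_2(w)\bigr),
\end{equation}
where $\phi_1(z)=u(z,0)$ and $\phi_2(w)=u(0,w)-u(0,0)$. Let $H$ be the space of pairs
$(\phi_1,\phi_2)$ in the Hardy space $H^2$ of the disc of radius $R$ with $\phi_2(0)=0$.
For $\kappa\in\C$ use \eqref{eq:goursat} to define
\[
 T(\kappa)\colon H\to L^2(|z|=R)\times L^2(|w|=R),\qquad
 T(\kappa)(\phi_1,\phi_2):=\bigl(u(z,w(z)),\,u(z(w),w)\bigr).
\]
Both $I$ and restriction to the disc of radius $R'$ are compact from $H^2$ into the
continuous functions. So $T(\kappa)$ is the inclusion plus a compact operator that is
entire in $\kappa$.

If $T(0)(\phi_1,\phi_2)=0$, then $\sup|\phi_1|\le\max_{|w|\le R'}|\phi_2|$ and
$\sup|\phi_2|\le\max_{|z|\le R'}|\phi_1|$. The maximum principle gives $\phi_2=0$, and then
$\phi_1=0$. Thus $T(0)$ is injective with closed range, and it has a bounded left inverse
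$L$. By the analytic Fredholm theorem, $LT(\kappa)$ is invertible outside a discrete set.
On the other hand, $T(\lambda^2/4)$ has a kernel for every $\lambda\in\Lambda(X)$.
\end{proof}

\subsection{Sheets with a common direction}

\begin{lemma}\label{lem:close}
Suppose that $X$ has horizontal sheets $y_1\ne y_2$ such that $y_2(s)-y_1(s)\to b\in i\R$
as $|s|\to\infty$. The value $b=0$ is allowed. Then $\Lambda(X)$ is empty.
\end{lemma}

\begin{proof}
Let $u\ne0$ be a Herglotz wave of frequency $\lambda$ that vanishes on $X$. Both sheets are
single valued on a finite cover of some set $\{|s|\ge r_0\}$. On this cover put
$\phi(s):=\partial_2u(s,y_1(s))$ and $\mu(r):=\max_{|s|=r}|\phi|$. Uniqueness in the
Cauchy problem gives $\phi\not\equiv0$. Fix a small $\epsilon>0$. The Laurent expansion of
$\phi$ and the growth of $u$ give $cr^{-N}\le\mu(r)\le Ce^{(\lambda+\epsilon/2)r}$ for some
$N$. Let $r_n$ maximize $\log\mu(r)-(\lambda+\epsilon)|r-n|$, and choose $s_n$ with
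$|s_n|=r_n$ and $|\phi(s_n)|=\mu(r_n)$. Then $r_n\to\infty$, and
\[
 |\phi(s_n+s)|\le|\phi(s_n)|\,e^{(\lambda+\epsilon)|s|}\qquad\text{for }|s|\le r_n/2 .
\]

Put $u_n(x):=u(s_n+x_1,y_1(s_n)+x_2)/\phi(s_n)$. This function vanishes on the translated
first sheet. That sheet is a graph $w=S_n(z)$, and $S_n(z)\to z$ locally uniformly because
$y_1'\to0$. Riemann's formula for the Cauchy problem reads
\[
 u_n(z,w)=\int_{S_n^{-1}(w)}^z
 J_0\Bigl(\lambda\sqrt{(z-\zeta)(w-S_n(\zeta))}\Bigr)\,
 \partial_zu_n(\zeta,S_n(\zeta))\rmd\zeta .
\]
It shows that the $u_n$ are locally bounded on $\C^2$. A subsequence converges to an entire
solution $v$ with $v(x_1,0)=0$. The function $\phi_\infty:=\partial_2v(\cdot,0)$ satisfies
$\phi_\infty(0)=1$ and $|\phi_\infty(s)|\le e^{(\lambda+\epsilon)|s|}$.

If $b=0$, two distinct zeros of $u_n(0,\cdot)$ tend to $0$. This contradicts
$\phi_\infty(0)=1$. If $b\ne0$, then $v(x_1,b)\equiv0$. The Borel transform gives
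$\phi_\infty(s)=\oint e^{is\xi}B(\xi)\rmd\xi$, the integral being over
$|\xi|=\lambda+2\epsilon$. By uniqueness in the Cauchy problem,
\[
 0=v(x_1,b)=\oint e^{ix_1\xi}\,\frac{\sin b\eta}{\eta}\,B(\xi)\rmd\xi ,
 \qquad \eta^2=\lambda^2-\xi^2 .
\]
The entire function $\eta^{-1}\sin b\eta$ of $\xi$ vanishes only where
$\xi^2=\lambda^2+j^2\pi^2/|b|^2$ with $j\ge1$. For small $\epsilon$ it has no zeros in
$|\xi|\le\lambda+3\epsilon$. Hence $B$ annihilates all functions holomorphic on this disc.
So $\phi_\infty=0$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:parallel}
Suppose that $X$ has horizontal sheets $y_j(s)=b_j+O(1/s)$, $j=1,2$, of index one, with
real coefficients and $b_1\ne b_2$. Then every $\lambda\in\Lambda(X)$ satisfies
$\lambda(b_2-b_1)\in\pi\mathbb Z$.
\end{lemma}

\begin{proof}
Let $\lambda(b_2-b_1)\notin\pi\mathbb Z$, and let $u\ne0$ be a Herglotz wave of frequency
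$\lambda$ that vanishes on $X$. With $\eta=(\lambda^2-\xi^2)^{1/2}$ we can write
\[
 u(x)=\int_{-\lambda}^\lambda e^{ix_1\xi}
 \Bigl(\cos x_2\eta,\ \frac{\sin x_2\eta}{\eta}\Bigr)\,a(\xi)\rmd\xi .
\]
The column vector $a$ is integrable, and it is locally square integrable in
$(-\lambda,\lambda)$. Expand the matrix with rows
$(\cos y_j(s)\eta,\ \eta^{-1}\sin y_j(s)\eta)$ as $\sum_{n\ge0}M_n(\xi)s^{-n}$. The $M_n$
are entire and real on $\R$, and $|M_n|\le C^{n+1}$ on compact sets. For $\Im s>0$ and
$n\ge1$,
\[
 s^{-n}e^{is\xi'}=(-i)^n\int_{\xi'}^\infty e^{is\xi}\frac{(\xi-\xi')^{n-1}}{(n-1)!}\rmd\xi .
\]
We have $u(s,y_j(s))=0$ when $\Im s$ is large. Uniqueness of the Laplace transform yields
\begin{equation}\label{eq:volterra}
 M_0(\xi)a(\xi)+\int_{-\lambda}^\xi K(\xi,\xi')a(\xi')\rmd\xi'=0
 \qquad\text{for a.e. }\xi\in(-\lambda,\lambda).
\end{equation}
Here $K$ is entire, $K(\xi,\xi)=-iM_1(\xi)$, and
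$\det M_0=\eta^{-1}\sin((b_2-b_1)\eta)$.

Let $\xi_0<\lambda$ be the smallest point of the support of $a$. If $M_0(\xi_0)$ were
invertible, Gronwall's inequality would give $a=0$ near $\xi_0$. So $\det M_0(\xi_0)=0$.
It follows that $\xi_0\ne-\lambda$ and $\xi_0\ne0$, and that the zero is simple. With
$\tau=\xi-\xi_0$ we therefore have $M_0^{-1}=N/\tau+O(1)$, where $N$ is real and has rank
one. Put
\[
 A(\tau):=\int_{\xi_0}^{\xi_0+\tau}a\rmd\xi=O(\tau^{1/2}),\qquad
 \alpha(\tau):=\max_{[0,\tau]}|A| .
\]
An integration by parts in \eqref{eq:volterra} gives
\[
 A'=i\tau^{-1}HA+O(\alpha),\qquad H:=NM_1(\xi_0).
\]
The matrix $H$ is real and has rank at most one, so its eigenvalues are real. Thus
$\|\tau^{\pm iH}\|\le C|\log\tau|$ for small $\tau$, and $\tau^{-iH}A(\tau)\to0$ as
$\tau\to0$. Variation of constants gives
$\alpha(\tau)\le C\tau|\log\tau|^2\alpha(\tau)$. Hence $a=0$ near $\xi_0$, contrary to the
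choice of $\xi_0$.
\end{proof}

\begin{lemma}\label{lem:channel}
Suppose that $X$ has a horizontal sheet $cs^{1/2}+O(1)$ of index two, with real
coefficients and $c>0$. Then $\Lambda(X)$ is empty.
\end{lemma}

\begin{proof}
For $s\ge s_0$ the two determinations satisfy $y_1<0<y_2$, $y_1'<0<y_2'$ and
$|y_j|\le3s|y_j'|$. Let $u\neq0$ be a real Herglotz wave that vanishes on $X$, and write
$u_j=\partial_ju$. All integrals and norms in $x_2$ below are taken over the segment
$x_1=s$, $y_1(s)<x_2<y_2(s)$. Put
\[
 I(s):=\int u^2,\qquad E(s):=\int(u_1^2-u_2^2+\lambda^2u^2),\qquad J(s):=2\int x_2u_1u_2 .
\]
On the two walls we have $u=0$ and $u_1=-y_j'u_2$. Together with the Helmholtz equation
this gives
\begin{gather*}
 I''=4\|u_1\|^2-2E,\qquad E'=\sum_j|y_j'|\,|\nabla u(s,y_j)|^2,\\
 J'=2\lambda^2I-E-\sum_j|y_j|\,|\nabla u(s,y_j)|^2 .
\end{gather*}

The averages of $I$ and $E$ over $[s_0,R]$ tend to zero as $R\to\infty$. For a smooth
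density this follows from $|u|+|\nabla u|=O(|x|^{-1/2})$, and in general it follows by
approximation and \eqref{eq:st}. Since $E$ is nondecreasing, $E\le0$. Consequently
\begin{equation}\label{eq:virial}
 3sE'+J'\ge2\lambda^2I .
\end{equation}
Moreover $I>0$. Indeed, if $I(s)=0$, then $E(s)\le0$ would force the Cauchy data of $u$ to
vanish on a segment.

Put $\nu:=-I'/(2I)$ and $G:=(\|u_1+\nu u\|^2-E)/I\ge0$. Since
$\|u_1\|^2=\|u_1+\nu u\|^2+\nu^2I$, the formula for $I''$ gives $\nu'\le-G$. As $I$ does
not grow exponentially, $\nu\ge0$. Hence $G$ is integrable and $\nu$ decreases to a limit.
If this limit were positive, interior estimates would show that $u(x_1,x_2)$ decays
exponentially as $x_1\to+\infty$, for each real $x_2$. A nonzero function of exponential
type that is bounded on $\R$ cannot do so, because its logarithmic integral converges
\cite[Ch.~III]{Ko}. So $\nu\to0$.

Next, $J=2\int x_2u_2(u_1+\nu u)+\nu I$ and $\|u_2\|^2=(G+\nu^2+\lambda^2)I$. Therefore
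\begin{equation}\label{eq:J}
 \frac{|J|}{sI}\le Cs^{-1/2}\bigl(G^{1/2}+G\bigr)+\frac{\nu}{s} .
\end{equation}
Divide \eqref{eq:virial} by $sI$ and integrate by parts, using $(1/I)'=2\nu/I$. This gives
\[
 2\lambda^2\log\frac R{s_0}\le\Bigl[\frac{3E}I+\frac J{sI}\Bigr]_{s_0}^R
 +6\int_{s_0}^R\nu G\rmd s
 +\int_{s_0}^R\Bigl(\frac1s+2\nu\Bigr)\frac{|J|}{sI}\rmd s .
\]
Let $R\to\infty$ along a sequence with $G(R)\le1$. The first two terms on the right stay
bounded. By \eqref{eq:J} and the Cauchy--Schwarz inequality the last term is $o(\log R)$,
since $G$ is integrable and $\nu\to0$. This is a contradiction.
\end{proof}

\subsection{Concurrent asymptotes}

\begin{lemma}\label{lem:concurrent}
If $P_d$ is a product of $d$ pairwise non-proportional real linear forms and $P_{d-1}=0$,
then $\Lambda(X)$ is at most countable.
\end{lemma}

\begin{proof}
Suppose not, and put $P^\mu(x):=\mu^dP(x/\mu)$. After rescaling, each $\mu\in\Lambda(X)$
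gives a real Herglotz wave $u_\mu=P^\mu v_\mu$ of frequency one, where $v_\mu$ is entire
and the density $g_\mu$ has norm one. The space $\R\times L^2(S^1)$ is separable. So there
are $\lambda\in\Lambda(X)$ and a sequence $\mu\to\lambda$ in
$\Lambda(X)\setminus\{\lambda\}$ with $g_\mu\to g_\lambda$.

For an entire function $v$ and a polynomial $\Pi$ of degree $d$ one has the division
estimate \cite[Sec.~7.3]{Ho}
\[
 |v(x)|\sum_\alpha|\partial^\alpha\Pi(x)|\le C_d\sup_{|\zeta|\le1}|(\Pi v)(x+\zeta)| ,
 \qquad x\in\C^2 .
\]
It gives $|v_\mu(x)|\le Ce^{|\Im x|}$. By the Paley--Wiener--Schwartz theorem, the spectrum
of $v_\mu$ lies in the closed unit disc. Let $\delta(x)$ be the distance from $x\in\R^2$ to
the lines $P_d=0$. These lines are distinct, so for $\mu$ near $\lambda$
\[
 \sum_\alpha|\partial^\alpha P^\mu(x)|\ge c\,(1+|x|)^{d-1}(1+\delta(x)) .
\]
Because $P_{d-1}=0$, the polynomials $Q_\mu:=(P^\mu-P^\lambda)/(\mu-\lambda)$ have degree
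at most $d-2$. Hence
\[
 |Q_\mu v_\mu|\le Wu_\mu^*,\qquad |Q_\mu v_\lambda|\le Wu_\lambda^*,\qquad
 W:=\frac{C}{(1+|x|)(1+\delta(x))}\in L^{3/2}\cap L^2 .
\]
By \eqref{eq:st}, the functions $Q_\mu v_\mu$ and $Q_\mu v_\lambda$ belong to $L^{6/5}$.

Let $V\in L^{6/5}$ have its spectrum in the closed unit disc, and let $u$ be a Herglotz
wave of frequency one. The integral $\int V(x)u(\rho x)\rmd x$ is continuous in $\rho$,
since $u\in L^6$. It vanishes for $\rho>1$, since the two spectra are then disjoint. So it
vanishes for $\rho=1$. Applying this twice, we find
\[
 0=\int_{\R^2}(Q_\mu v_\lambda u_\mu-Q_\mu v_\mu u_\lambda)\rmd x
 =(\mu-\lambda)\int_{\R^2}Q_\mu^2\,v_\lambda v_\mu\rmd x .
\]
The last integrand is bounded by $CW^2$ and converges almost everywhere as
$\mu\to\lambda$. We conclude that $\int(\partial_\lambda P^\lambda)^2v_\lambda^2\rmd x=0$.
Thus $\partial_\lambda P^\lambda=0$, which means $P=P_d$. This contradicts the
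irreducibility of $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

Assume that $\Lambda(X)$ is uncountable. Then the hypotheses of
Lemmas~\ref{lem:gain}--\ref{lem:concurrent} all fail, in every orthonormal coordinate
system. We go through the branches of $X$ at infinity.

\emph{Non-real directions.} On a branch with a non-real direction, $|w|/|z|$ tends to a
limit in $[0,\infty]$ that is different from $1$. Passing to the conjugate branch if
necessary, we may assume that the limit is less than $1$. This branch takes all large
values of $z$, so Lemma~\ref{lem:gain} applies. Hence all directions are real, and every
branch has the form \eqref{eq:puiseux} after a rotation.

\emph{Index $k\ge3$.} The coordinate $z$ is asymptotic to $x_1$ on the branch. Its sheets
can therefore be written as
\[
 w_j=z\exp\ell_j,\qquad \ell_j=\sum_{m\ge1}c_m\zeta^{jm}z^{-m/k},\qquad
 \zeta=e^{2\pi i/k},\quad 0\le j<k .
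\]
Suppose that $c_m=0$ for all $m<k$ with $2m\ne k$. Then $w_2-w_0\to0$. Since $y'\to0$, the
corresponding distinct horizontal sheets also have a difference tending to zero. This is
excluded by Lemma~\ref{lem:close}. So $c_m\neq0$ for some $m<k$ with $2m\neq k$. For
$|z|=R$ we have $\sum_j\Re\ell_j=O(1/R)$ and
\[
 \frac2k\sum_j\zeta^{-jm}\Re\ell_j
 =c_mz^{-m/k}+\overline{c_{k-m}z^{-(k-m)/k}}+O(1/R).
\]
The two exponents on the right are different. Hence the right side has modulus at least
$cR^{-1+1/k}$ for large $R$. It follows that $\min_j\Re\ell_j\le-c'R^{-1+1/k}$ on
$|z|=R$, and Lemma~\ref{lem:gain} applies. So every index is $1$ or $2$.

\emph{Index two.} Here $y=cs^{1/2}+b+O(s^{-1/2})$, and $c\ne0$ by Lemma~\ref{lem:close}.
This branch and its conjugate give sheets
\[
 w/z=1-2ic'z^{-1/2}+o(|z|^{-1/2}),\qquad c'\in\{\pm c,\pm\bar c\}.
\]
If $c^2\notin\R$, then $0$ is an interior point of the convex hull of the four numbers
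$c'$, and Lemma~\ref{lem:gain} applies. If $c^2\in\R$, we may assume $c>0$, after a
rotation by $\pi$ if necessary. Then $y-\bar y\to2i\Im b$, so $y=\bar y$ by
Lemma~\ref{lem:close}. Now Lemma~\ref{lem:channel} applies. So every index is $1$.

\emph{Index one.} Here $y=b+O(1/s)$, and $y=\bar y$ by Lemma~\ref{lem:close}. Two such
branches cannot have the same direction, by Lemma~\ref{lem:close} if their constants $b$
agree and by Lemma~\ref{lem:parallel} if they do not. Thus $X$ has $d$ real, pairwise
non-parallel asymptotes.

If the asymptotes have a common point, we move it to the origin. Then $P_{d-1}$ vanishes in
$d$ distinct directions. So $P_{d-1}=0$, and Lemma~\ref{lem:concurrent} applies. Otherwise
three of the asymptotes bound a triangle, and we put the origin inside it. Write them as
$x\cdot n_j=b_j$, with $|n_j|=1$ and $b_j>0$. Regard $z$ as a point of $\R^2$. On the $j$th
branch, $\bar w$ is the mirror image of $z$ in the $j$th asymptote, up to $o(1)$. Hence
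\[
 |w|^2=|z|^2-4b_j\,z\cdot n_j+o(|z|).
\]
We have $\max_jz\cdot n_j\ge c|z|$, so Lemma~\ref{lem:gain} applies once more. Every case
has led to a contradiction, and $\Lambda(X)$ is at most countable.

Finally, let $0\ne f\in L^2$. We may assume that $f$ is real. Choose $\psi$ with
$u_\psi\not\equiv0$. If $S[f]$ contained an arc of the irreducible curve $X$, then
$X\subset Z_\psi$. By Lemma~\ref{lem:basic}, $\Lambda(X)$ would be uncountable.

\section{Injectivity and non-injectivity in $L^p$}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take $\psi$ from Theorem~\ref{thm:algebraicity}, and let $X$ be one of the finitely many
irreducible curves in $Z_\psi$. If $X$ differs from its conjugate, it has only finitely
many real points. Otherwise it is defined by a real polynomial, and it is a line by
Lemma~\ref{lem:basic} and Theorem~\ref{thm:alg}. So $S[f]$ lies in the union of finitely
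many lines and a discrete set. By Lemma~\ref{lem:basic}, $S[f]$ is a common zero set of
entire functions. Each of these lines therefore lies in $S[f]$ or meets it in a discrete
set. Thus $S[f]=\Sigma\cup D$, where $D$ is discrete and $\Sigma$ is the union of the
finitely many lines contained in $S[f]$.

Let $L$ be one of these lines. Almost every $h_\lambda$ vanishes on $L$, and so is odd
across $L$ by the reflection principle. Hence $f$ is odd across $L$, and the reflection in
$L$ preserves $\Sigma$. Two lines of $\Sigma$ cannot be parallel, since they would generate
infinitely many. If there are at least two lines, all the reflections fix the centroid of
the intersection points, so all lines pass through this centroid. The invariance of
$\Sigma$ then forces consecutive angles to be equal.

\subsection{Proof of Theorem~\ref{thm:parabola}}\label{sec:parabola}

We use parabolic coordinates $x_1=(\sigma^2-\tau^2)/2$, $x_2=\sigma\tau$. The parabola of
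the theorem is $\tau=1$. For $1\le\lambda\le2$, let $\beta(\lambda)$ be the lowest
Dirichlet eigenvalue of $-\partial_\tau^2-\lambda^2\tau^2$ on $(-1,1)$. It is continuous in
$\lambda$, and its eigenfunction is even. The function
\[
 K_s(\sigma,\tau):=(\cosh s)^{-1/2}
 \exp\Bigl(i\lambda\Bigl[\frac{\sigma^2-\tau^2}2\tanh s+\frac{\sigma\tau}{\cosh s}\Bigr]\Bigr)
\]
satisfies $(\partial_\tau^2+\lambda^2\tau^2)K_s=2i\lambda\,\partial_sK_s$, as one checks by
differentiation. Define
\[
 u_\lambda:=\int_\R\bigl(K_s(\sigma,\tau)+K_s(\sigma,-\tau)\bigr)\,
 e^{-is\beta(\lambda)/(2\lambda)}\rmd s .
\]
Integration by parts in $s$ gives
$(-\partial_\tau^2-\lambda^2\tau^2)u_\lambda=\beta(\lambda)u_\lambda$. Since $u_\lambda$ is
even in $\tau$, it is a multiple of the eigenfunction for each $\sigma$. It therefore
vanishes at $\tau=1$.

The substitution $\omega=(\tanh s,\pm1/\cosh s)$ has $\rmd\omega=\rmd s/\cosh s$. It shows
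that
\[
 u_\lambda(x)=\int_{S^1}e^{i\lambda x\cdot\omega}g_\lambda(\omega)\rmd\omega
 \qquad\text{with}\qquad |g_\lambda(\omega)|=|\omega_2|^{-1/2}.
\]
Put $f:=\int_1^2u_\lambda\rmd\lambda$. Its Fourier transform is nonzero, has compact
support, and belongs to $L^q$ for $1\le q<2$. So $f$ is real analytic, and it lies in $L^p$
for $2<p\le\infty$ by the Hausdorff--Young inequality. For $x$ on the parabola,
\[
 (\M f)(x,r)=\int_1^2J_0(\lambda r)\,u_\lambda(x)\rmd\lambda=0
 \qquad\text{for all }r>0 .
\]
The real or the imaginary part of $f$ is the required function.

\section{Discussion}\label{sec:discussion}

We have shown that the description of planar curves of non-injectivity by Coxeter systems
needs neither compact support nor any moment condition. It holds in $L^p$ for $p<2$ and
fails for $p>2$. The exponent $2$ enters on both sides through a logarithmic divergence.
The integral at the end of the proof of Proposition~\ref{prop:ray} diverges when $p=2$,
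and the densities $g_\lambda$ attached to the parabola just fail to be square integrable.

The endpoint is not fully settled here. Theorem~\ref{thm:alg} excludes all algebraic curves
other than lines in $L^2$, but we have not proved that a curve of non-injectivity in $L^2$
must be algebraic. We also make no claim about the size of the discrete set $D$. Finally,
Section~\ref{sec:alg} relies on the finitely many branches of a plane curve at infinity,
and it does not address the conjecture of \cite{AQ} in higher dimensions.

\end{document}
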